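\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Real}{Re}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}\newcommand{\eps}{\varepsilon}\newcommand{\bb}{\mathbf b}

\begin{document}
\title{The distribution of complex volumes of $\SL(n,\C)$-representations of a 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis, Thurston and Zickert compute the finite set of complex volumes of the $\SL(n,\C)$-representations of a 3-manifold $M$ as the image of the Ptolemy variety under a dilogarithm map. We show that this map is surjective up to a very small error. If $M$ is closed and hyperbolic, every complex number with real part at most $(1-o(1))\binom{n+1}{3}\Vol(M)$ in absolute value lies within $\exp(-n^{2-o(1)})$ of a complex volume. Neither the range nor the exponent $2$ can be increased. On a range of order $n^3$, the same holds for a closed manifold exactly when its simplicial volume is positive.
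\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented 3-manifold. A representation $\rho\colon\pi_1(M)\to\SL(n,\C)$, with flat connection $A$, has a Cheeger--Chern--Simons invariant
\begin{equation}\label{cs}
\widehat c(\rho)=\frac12\int_M\Tr\big(A\wedge dA+\tfrac23A\wedge A\wedge A\big)\in\C/4\pi^2\Z .
\end{equation}
As in \cite{GTZ}, the \emph{complex volume} is given by $\widehat c(\rho)=i\Vol_\C(\rho)$, and its real part is the \emph{volume}. Complex volumes lie on the cylinder $\mathcal C=\C/4\pi^2i\Z$, to which we give the flat metric. Let $V_n(M)\subset\mathcal C$ be the set of complex volumes in rank $n$.

The main theorem of Garoufalidis, Thurston and Zickert \cite[Theorem~1.3]{GTZ} computes this finite set. A point $c$ of the Ptolemy variety $P_n(K)$ of a triangulation $K$ gives a representation $\rho(c)$ and an element $\lambda(c)$ of the extended Bloch group. The Rogers dilogarithm satisfies $R(\lambda(c))=i\Vol_\C(\rho(c))$. If $K$ is a barycentric subdivision, every representation occurs, and so
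\begin{equation}\label{gtz}
R\big(\lambda(P_n(K))\big)=iV_n(M).
\end{equation}
That theorem leaves open which numbers are produced. The computations in \cite{GTZ}, for $n\le4$, indicate that there are many. We strengthen the theorem by locating the image \eqref{gtz}, for large $n$, to nearly the best possible precision.

\subsection{Statement of the results}

\begin{theorem}[Proof in Section~\ref{proofs}]\label{main}
Let $M$ be a closed hyperbolic 3-manifold, let $K$ be the barycentric subdivision of a triangulation of $M$, and let $0<\delta<1/3$. For all sufficiently large $n$, and every $z\in\mathcal C$ with
\[
|\Real z|\le(1-n^{-\delta})\binom{n+1}{3}\Vol(M),
\]
there is a Ptolemy assignment $c\in P_n(K)$ with
\[
|R(\lambda(c))-iz|\le\exp(-n^{2-3\delta}).
\]
\end{theorem}

The range is asymptotically optimal. Bucher, Burger and Iozzi \cite{BBI} computed the Gromov norm of the volume class, and their result gives
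\begin{equation}\label{bbi}
|\Vol(\rho)|\le\binom{n+1}{3}v_3\|M\|.
\end{equation}
Here $\|M\|$ is the simplicial volume and $v_3$ is the volume of the regular ideal simplex, so $v_3\|M\|=\Vol(M)$ for hyperbolic $M$. The exponent $2$ is optimal too: by Lemma~\ref{count}, every unit disk in $\mathcal C$ contains a point at distance at least $\exp(-Cn^2)$ from $V_n(M)$, where $C=C(M)$. Thus the largest hole of $V_n(M)$ in any fixed disk has radius $\exp(-n^{2+o(1)})$.

By \eqref{bbi}, all volumes vanish when $\|M\|=0$. Among closed manifolds this is the only obstruction.

\begin{theorem}[Proof in Section~\ref{proofs}]\label{general}
Suppose $\|M\|>0$. There is $\kappa>0$ such that, for every $\delta>0$ and all sufficiently large $n$, every $z\in\mathcal C$ with $|\Real z|\le\kappa n^3$ lies within $\exp(-n^{2-\delta})$ of $V_n(M)$.
\end{theorem}

\begin{corollary}[Proof in Section~\ref{proofs}]\label{cusped}
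Every oriented cusped hyperbolic 3-manifold has a finite cover for which the conclusion of Theorem~\ref{general} holds, with the complex volumes of boundary-unipotent representations in place of $V_n(M)$.
\end{corollary}

Two natural statements are not proved here. We do not know whether the precision can be improved to $\exp(-cn^2)$. We also do not know whether the cover in Corollary~\ref{cusped} is needed. Our way of descending from a cover is to induce representations, and this does not preserve boundary-unipotence.

\subsection{Earlier work}

We use the following theorem as a black box.

\begin{theorem}[Sun]\label{sun}
\textup{(i)} \cite{Sun2} If $M$ and $Y$ are closed oriented 3-manifolds and $\|M\|>0$, then some finite cover of $M$ has a degree one map to $Y$.

\textup{(ii)} \cite{Sun3} If $M$ is an oriented cusped hyperbolic 3-manifold and $Y$ is a compact oriented 3-manifold whose boundary is a torus, then some finite cover of $M$ has a proper map of non-zero degree to $Y$.
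\end{theorem}

For hyperbolic $M$, part (i) is due to Liu and Sun \cite{LS}. Derbez, Liu, Sun and Wang \cite{DLSW} used such maps to produce volumes on finite covers. Density of $\bigcup_nV_n(M)$, with no rate, is a quick consequence of Theorem~\ref{sun} and induction. The difficulty is the rate: a representation of rank $n$ of one fixed group must prescribe almost $n^2$ binary digits of its volume.

Several ideas in the proof are borrowed. Matrix multiplication degenerates to about $n^2$ independent scalar multiplications, by Strassen \cite{Str}. We use a tensor power of his degeneration, in the spirit of Behrend \cite{Beh}, to keep the weights small. Encoding polynomial equations in 3-manifold groups goes back to Kapovich and Millson \cite{KM}. The change of $\widehat c$ under surgery is computed as by Kirk and Klassen \cite{KK}. The language of moderate and negligible families is Colombeau's \cite{Col}.

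\subsection{Overview of the paper}
Section~\ref{basic} collects properties of $\widehat c$. Section~\ref{systems} introduces rigid systems of matrix equations, and Section~\ref{digits} constructs one whose solutions store arbitrary binary strings. Section~\ref{manifold} turns these solutions into rigid representations of a single 3-manifold group. In Section~\ref{surgery}, one more surgery makes the string appear as a block of digits of the complex volume. Section~\ref{proofs} adds up the blocks.

\section{The Cheeger--Chern--Simons invariant}\label{basic}

The following facts are standard. The invariant $\widehat c$ is additive under direct sums, and a map of degree $d$ multiplies it by $d$. It is constant on connected components of the representation variety. It vanishes if $\rho$ extends over a compact oriented 4-manifold bounded by $M$. Conjugating the matrix entries changes the sign of the volume. If $M$ is hyperbolic, a lift of the geometric representation, composed with the irreducible representation of dimension $k$, has volume $\binom{k+1}{3}\Vol(M)$ \cite[Section~11]{GTZ}. Adding trivial summands shows that $V_n(M)\subset V_{n+1}(M)$.

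\begin{lemma}\label{induce}
Let $M'\to M$ be a cover of degree $d$, and let $k$ be even. There is a real number $t_k$ such that every $\rho\colon\pi_1(M')\to\SL(k,\C)$ induces a representation $\Ind\rho$ of $\pi_1(M)$ in $\SL(dk,\C)$ with $\widehat c(\Ind\rho)=\widehat c(\rho)+t_k$.
\end{lemma}
\begin{proof}
The determinant of $\Ind\rho$ is the $k$th power of a sign character, so it is trivial. Trivialize the bundle of $\rho$, and push the path of connections $tA$, $0\le t\le1$, forward to $M$. This joins the flat connection of $\Ind(1_k)$ to that of $\Ind\rho$. The transgression form on $M$ is the sum over the sheets of the one on $M'$. Hence $\widehat c(\Ind\rho)-\widehat c(\Ind 1_k)=\widehat c(\rho)$. Since $\Ind 1_k$ is unitary, its invariant is real.
\end{proof}

\begin{lemma}\label{count}
There is $C=C(M)$ with $|V_n(M)|\le\exp(Cn^2)$.
\end{lemma}
\begin{proof}
Fix a finite presentation of $\pi_1(M)$. Every element of $\SL(n,\C)$ is a commutator of invertible matrices. Write each generator as such a commutator, and take the two matrices and their inverses as unknowns. We get a real algebraic set mapping onto the representation variety. It is defined in $O(n^2)$ variables by equations of degree independent of $n$. A real algebraic set defined in $N$ variables by equations of degree at most $d$ has at most $d(2d-1)^{N-1}$ components \cite{Mil}.
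\end{proof}

\section{Rigid systems of matrices}\label{systems}

\subsection{Moderate families}
Fix an integer $r\ge1$. In Sections~\ref{systems}--\ref{surgery}, numbers, matrices and representations depend on an \emph{index}, which we suppress. An index consists of an integer $b$ and some further choices, of which there are finitely many for each $b$. Assertions are made for all indices with $b$ sufficiently large. Polynomials, words, groups and manifolds never depend on the index. Put
\[
\Lambda=b^{2r+3}.
\]

We write $A\lesssim B$, or $A=O_*(B)$, if $\|A\|\le2^{C\Lambda}\|B\|$ for a constant $C$ independent of the index. A family $A$ is \emph{moderate} if $A\lesssim1$. It is \emph{negligible} if, for every $C$, we have $\|A\|\le2^{-C\Lambda}$ once $b$ is large. We use Hilbert--Schmidt norms. All dimensions are polynomial in $b$, so operator norms and entrywise norms give the same notions. A family of matrices is \emph{bounded} if its operator norm is bounded independently of the index.

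For a family $U$ of finite dimensional Hilbert spaces, $[U]$ denotes the space of moderate families of vectors modulo negligible ones. Note that $[M_m]$ is a ring, where $M_m=M_m(\C)$.

\begin{lemma}\label{exact}
Let $U\xrightarrow{f}U'\xrightarrow{g}U''$ be moderate linear maps with $gf=0$. The sequence $[U]\to[U']\to[U'']$ is exact if and only if $\Delta=ff^*+g^*g$ has a moderate inverse.
\end{lemma}
\begin{proof}
If $\Delta^{-1}$ is moderate, exactness follows from $v=ff^*\Delta^{-1}v+\Delta^{-1}g^*gv$. Otherwise there is a family $v$ with $f^*v$ and $gv$ negligible, which is a unit vector at infinitely many indices and zero at the others. Exactness would give $v=fu$ in $[U']$ with $u$ moderate. Then $\|v\|^2=\langle f^*v,u\rangle$ up to a negligible error, so $\|v\|^2$ is negligible. This is a contradiction.
\end{proof}

In particular, exactness is preserved when $f$ and $g$ are tensored with an identity map.

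\subsection{Systems and their deformations}

\begin{definition}
A \emph{system} consists of finitely many moderate matrices $x_1,\dots,x_k\in M_m$, the \emph{variables}, and finitely many non-commutative polynomials $f$ over $\Z$ with $f(x)=0$, the \emph{relations}. A \emph{deformation} is a solution $\dot x\in[M_m]^k$ of the linearized relations. It is \emph{inner} if $\dot x_j=ax_j-x_ja$ for some $a\in[M_m]$. The system is \emph{rigid} if every deformation is inner and only scalars in $[M_m]$ commute with all the variables.

A matrix is \emph{definable} over a system if it is a variable of a larger system in which every deformation that vanishes on the old variables vanishes on the new ones.
\end{definition}

Adjoining a definable matrix to a rigid system gives a rigid system, as one sees by subtracting an inner deformation.

Let $\mathbf e_0,\dots,\mathbf e_b$ be the standard basis of $\C^{b+1}$. Let $H=\diag(2^{-j})$, let $E$ be the shift $\mathbf e_j\mapsto\mathbf e_{j+1}$ with $E\mathbf e_b=0$, and let $F=E^*$. Then $1-EF$ and $1-FE$ are the projections onto $\mathbf e_0$ and $\mathbf e_b$. The \emph{basic system} has variables $H,E,F$ and relations
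\[
2HE=EH,\qquad 2FH=HF,\qquad EFE=E,\qquad H(1-EF)=1-EF.
\]

\begin{lemma}\label{base}
The basic system is rigid.
\end{lemma}
\begin{proof}
We compute modulo negligible families. Differences of distinct eigenvalues of $H$ have moderate inverses. So after subtracting an inner deformation, $\dot H=\diag(h_j)$. The first two relations show that $\dot E$ and $\dot F$ have the same supports as $E$ and $F$, and that $2h_{j+1}=h_j$. Subtracting the inner deformation of a diagonal matrix, we may assume $\dot E=0$. The third relation gives $E\dot FE=0$, so $\dot F=0$. The fourth gives $h_0=0$, so $\dot H=0$. Finally, a matrix commuting with $H$ is diagonal, and it is scalar if it also commutes with $E$.
\end{proof}

\begin{lemma}\label{definable}
The following matrices are definable over the basic system.
\begin{enumerate}
\item[(i)] Any diagonal matrix with entries in $\{0,1\}$, and any scalar $\zeta$ with $\zeta^4=1$.
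\item[(ii)] The scalar $2^{-e}$, for any integer $0\le e<2^b$. Its definition uses only bounded variables.
\item[(iii)] The matrices $\diag(2^{Q(j)})$ and $(2^{Q(i,j)})$, where $Q$ has degree at most two and integer coefficients, and each of its terms is $O(\Lambda)$ for $0\le i,j\le b$.
\end{enumerate}
All these data, including the coefficients of $Q$, may depend on the index.
\end{lemma}
\begin{proof}
Polynomials in definable matrices are definable, and so are their inverses when these are moderate. For (i), use the relations $yH=Hy$ and $y^2=y$ in the first case, and $y^4=1$ in the second.

Let $d=\diag(d_j)$ be definable, and let $k\in\{1,2\}$. The matrix $y=\diag(y_j)$ with $y_0=1$ and $y_{j+1}=d_jy_j^k$ satisfies
\[
yH=Hy,\qquad y(1-EF)=1-EF,\qquad yE=Edy^k .
\]
The linearization says that $\dot y$ is diagonal, $\dot y_0=0$ and $\dot y_{j+1}=kd_jy_j^{k-1}\dot y_j$. So $y$ is definable if it is moderate and products of consecutive multipliers $kd_jy_j^{k-1}$ are moderate. This holds if $k=1$ and $y^{\pm1}$ are moderate. It also holds if $k=2$ and all $d_j\in\{1,\frac12\}$. In the latter case the $d_j$ are arbitrary by (i), so $y_b$ is any of the numbers in (ii). The scalar $z=y_b$ is defined by $zH=Hz$, $zE=Ez$ and $(z-y)(1-FE)=0$. This proves (ii).

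By inversion, every scalar $z=2^e$ with $e\in\Z$ and $|e|=O(\Lambda)$ is definable. The recursion with $k=1$ gives $\diag(z^j)$ and then $\diag(z^{j^2})$, whenever these and their inverses are moderate. The matrix $V=(z^{ij})$ satisfies
\[
VE=\diag(z^i)\,VFE,\qquad(1-E)V(1-EF)=1-EF.
\]
These relations determine $\dot V$ column by column, with moderate loss when $b^2e=O(\Lambda)$. The matrices in (iii) are products of the ones just defined.
\end{proof}

\begin{lemma}\label{tensor}
If $x$ and $x'$ are rigid systems, so is the system with variables $x_j\otimes1$ and $1\otimes x'_l$, whose relations are those of $x$, those of $x'$, and the commutation of the two sets.
\end{lemma}
\begin{proof}
By Lemma~\ref{exact}, every deformation of $x\otimes1$ is inner, and the commutant of $x\otimes1$ is $1\otimes[M_{m'}]$. So we may assume that a given deformation vanishes on $x\otimes1$. By the commutation relations, its values on $1\otimes x'$ lie in $1\otimes[M_{m'}]$. The rigidity of $x'$ finishes the proof.
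\end{proof}

\section{A matrix equation that stores digits}\label{digits}

From now on $b=3l$ is a multiple of three, and
\[
m=(b+1)^r,\qquad P=l^{2r}.
\]
An index consists of $b$, signs $\sigma_1,\dots,\sigma_P\in\{\pm1\}$, a fourth root of unity $\zeta$, and an integer $e$ with $C_1\Lambda\le e<2^b$. The constant $C_1$ is chosen in the next proof. Put $\eps=2^{-e}$.

\begin{proposition}\label{store}
There are moderate matrices $X,W\in M_m$ with
\begin{equation}\label{trace}
\Big|\Tr(XW)-\sum_{p=1}^P\sigma_p2^{-p}\Big|\le2^{-P},
\end{equation}
and a rigid system whose variables are bounded, are closed under taking adjoints, and include $\eps$, $\eps X$ and $\eps\zeta W$.
\end{proposition}

\begin{proof}
\emph{The equation.} Identify $\C^m$ with $(\C^{b+1})^{\otimes r}$, so that rows and columns are labeled by $u,v,w\in\{0,\dots,b\}^r$. Let $\bb=(b,\dots,b)$ and
\[
q=2^{-b^{2r}},\qquad t=q^{-2rb^2-2},\qquad\omega(u,w)=\langle u+w,\,2\bb-u-w\rangle.
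\]
Let $D=\diag(q^{|\bb-v|^2})$, $T_a=\diag(t^{2u_a})$ for $1\le a\le r$, and $J=(q^{\omega(u,w)})$. These are Kronecker products of matrices as in Lemma~\ref{definable}(iii), because $t^{2b+1}=2^{O(\Lambda)}$. By Lemmas~\ref{base}--\ref{tensor}, they are variables of a rigid system. Consider
\begin{equation}\label{equation}
XDX+t^{-2b-1}\sum_{a=1}^rT_aXT_a=J.
\end{equation}
Substitute $X_{uv}=q^{2\langle u,v\rangle}y_{uv}$, and use the identity
\[
2\langle u,v\rangle+2\langle v,w\rangle+|\bb-v|^2=|u+v+w-\bb|^2+\omega(u,w).
\]
The $(u,w)$ entry of \eqref{equation}, divided by $q^{\omega(u,w)}$, becomes
\begin{equation}\label{entry}
\sum_vq^{|u+v+w-\bb|^2}y_{uv}y_{vw}+\theta_{uw}y_{uw}=1,\qquad
\theta_{uw}=q^{2\langle u,w\rangle-\omega(u,w)}\sum_at^{2(u_a+w_a-b)-1}.
\end{equation}
Call $(u,w)$ \emph{admissible} if $u_a+w_a\le b$ for all $a$. Since $|2\langle u,w\rangle-\omega(u,w)|\le2rb^2$, we have $\theta_{uw}\le rq^2\le q$ for admissible pairs and $\theta_{uw}\ge q^{-2}$ for the others. Divide the equations of the second kind by $\theta_{uw}$. Then \eqref{entry} takes the form $G(y)+qG_1(y)=0$, where
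\[
G(y)_{uw}=\begin{cases}y_{uv}y_{vw}-1,\text{ with }v=\bb-u-w,&\text{if $(u,w)$ is admissible},\\ y_{uw}&\text{otherwise}.\end{cases}
\]
Each component of $G_1$ is a sum of at most $m+2$ monomials of degree at most two, with coefficients at most $1$ in absolute value.

\emph{The solutions.} Assign a sign to each cyclic class of triples $(u,v,w)$ with $u+v+w=\bb$. Let $y^0_{uv}$ be the sign of $(u,v,\bb-u-v)$ for admissible $(u,v)$, and let $y^0_{uv}=0$ otherwise. Then $G(y^0)=0$. Up to reordering, the Jacobian of $G$ at $y^0$ is block diagonal, with blocks
\[
1,\qquad\pm2,\qquad\pm\left(\begin{smallmatrix}1&1&0\\0&1&1\\1&0&1\end{smallmatrix}\right).
\]
Its inverse has norm at most $3/2$ for the maximum norm on vectors. By the contraction principle, \eqref{entry} has a solution with $\max|y_{uv}-y^0_{uv}|=O(mq)$, at which the inverse Jacobian of $G+qG_1$ has norm at most $3$. Our rescalings and their inverses are moderate. Hence the corresponding $X$ is moderate, and \eqref{equation} makes it definable.

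\emph{Reading the digits.} Let $B=\{0,\dots,l-1\}^r$. If $u,v\in B$, then $(u,v)$ is admissible and $\bb-u-v\notin B$. So different pairs in $B\times B$ belong to different cyclic classes. The map
\[
p(u,v)=1+\sum_{a=1}^r\big(u_al^{a-1}+v_al^{r+a-1}\big)
\]
is a bijection from $B\times B$ to $\{1,\dots,P\}$. Choose the signs so that $y^0_{uv}=\sigma_{p(u,v)}$ on $B\times B$, and give all other classes the sign $+1$. Put $W_{vu}=q^{-2\langle u,v\rangle}2^{-p(u,v)}$ for $u,v\in B$, and let the other entries of $W$ vanish. This is a Kronecker product of matrices definable by Lemma~\ref{definable}(i) and (iii). Since $\Tr(XW)=\sum_{u,v\in B}y_{uv}2^{-p(u,v)}$ and $mq=o(2^{-P})$, we get \eqref{trace}.

\emph{Normalization.} Choose $C_1$ so that $\eps X$ and $\eps W$ have norm at most one, and adjoin $\eps$, $\eps X$ and $\eps\zeta W$. Adjoin also the adjoints of all variables. They are definable by the reversed relations, because the variables of the basic system are closed under adjoints.

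Finally, choose an integer $C'$ such that $z=2^{-C'\Lambda}$ times any variable is bounded, and adjoin $z$ by Lemma~\ref{definable}(ii). The $r$ copies of the basic system and the variables defining $z$ form a rigid subsystem with bounded variables. Replace each unbounded variable $x_j$ by $zx_j$, and multiply the relations by powers of $z$ to clear denominators. A deformation of the new system can be made to vanish on the subsystem. Since $z^{-1}$ is moderate, it then gives a deformation of the old system that vanishes on the subsystem. This is the inner deformation of a scalar, so it is zero. The new system is therefore rigid.
\end{proof}

\section{From matrices to 3-manifolds}\label{manifold}

Let $n=3m$ and $\g=\mathfrak{sl}(n,\C)$. A family of representations $\rho\colon\Gamma\to\SL(n,\C)$ is \emph{bounded} if each $\rho(\gamma)$ is bounded. Then $\Gamma$ acts on $[\g]$ by conjugation, and we call $\rho$ \emph{rigid} if
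\[
H^0(\Gamma;[\g])=H^1(\Gamma;[\g])=0.
\]
We view $n\times n$ matrices as $3\times3$ matrices over $M_m$, and write $e_{ij}(x)=1+xE_{ij}$. Recall that $[e_{ij}(x),e_{jk}(y)]=e_{ik}(xy)$ for distinct $i,j,k$.

\begin{lemma}\label{group}
There are a finitely presented group $\Gamma$ and a bounded rigid family $\rho\colon\Gamma\to\SL(n,\C)$ such that each $e_{ij}(x_k)$, with $x_k$ a variable of the system in Proposition~\ref{store}, is the image of a fixed element. For each $\gamma\in\Gamma$, the matrix $(\rho(\gamma)^*)^{-1}$ is also the image of a fixed element.
\end{lemma}
\begin{proof}
Start with the free product of $\SL(3,\Z)$ and a free group with one generator $g_k$ for each variable. Represent $\SL(3,\Z)$ by matrices with scalar blocks, and $g_k$ by $e_{13}(x_k)$. Conjugation by signed permutation matrices gives all the $e_{ij}(x_k)$. Using products for sums and commutators for products, we find for each relation $f$ a word $w_f$ whose value is $e_{13}(f(x))$, identically in $x$. Let $d=\diag(-1,-1,1)$, and let $\Gamma$ be the quotient by the relators
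\[
[g_k,e_{12}(1)],\qquad[g_k,e_{23}(1)],\qquad(dg_k)^2,\qquad w_f.
\]
The representation descends to $\Gamma$ and is bounded. The last assertion holds on generators, because the variables are closed under adjoints.

The module $[\g]$ is a summand of $[M_n]=M_3(\C)\otimes[M_m]$. A cocycle with values in $[M_n]$ is a deformation of $\rho$ over $[M_m][h]/(h^2)$. We have $H^1(\SL(3,\Z);M_3(\C))=0$ by \cite[\S16]{BMS}, so we may assume that $\SL(3,\Z)$ is not deformed. The first two relators force the deformed $g_k$ to have the form $(1+h\alpha)+(x_k+h\dot x_k)E_{13}$, and the third gives $\alpha=0$. The relators $w_f$ say that $\dot x$ is a deformation of the system. It is inner, so the cocycle is a coboundary. Similarly, an invariant element of $[M_n]$ has the form $1\otimes a$, where $a$ commutes with the variables. It is thus scalar, and $H^0(\Gamma;[\g])=0$.
\end{proof}

\begin{proposition}\label{rigidify}
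There are a closed oriented 3-manifold $Y_0$ and a bounded rigid family $\rho\colon\pi_1(Y_0)\to\SL(n,\C)$ with $\widehat c(\rho)=0$, such that each $e_{ij}(x_k)$ is the image of a fixed element.
\end{proposition}
\begin{proof}
Take a finite presentation of $\Gamma$. For each generator $g$, add a generator representing an element with image $(\rho(g)^*)^{-1}$, together with its defining relator. Let $\mathsf F$ be the free group on all the generators, and let $\tau$ be the involution exchanging old and new generators. Then $\rho(\tau w)=(\rho(w)^*)^{-1}$ for all $w\in\mathsf F$.

For each relator $w$, form the word $w\,\tau(w)$, with sign $+1$, and the word $w\,\tau(w)^{-1}$, with sign $-1$. List these words as $w_j$ and their signs as $s_j$. All of them are killed by $\rho$. Realize the $w_j$ by a link in a connected sum of copies of $S^1\times S^2$ with fundamental group $\mathsf F$. Let $Z$ be the link exterior. Choose based meridians $\mu_j$ and longitudes $\nu_j$, forming positively oriented bases, such that $\nu_j$ maps to $w_j$. Let $Y_0$ be the filling along the slopes $\mu_j^{s_jp}\nu_j$, where the integer $p$ is chosen below. This is integral surgery, so $Y_0$ bounds a 4-manifold with fundamental group $\mathsf F/\langle\!\langle w_j\rangle\!\rangle$. Hence $\rho$ defines a representation of $\pi_1(Y_0)$ with the same image as before and with $\widehat c(\rho)=0$. It remains to prove that $H^1$ vanishes.

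Let $\xi$ be a cocycle of $\pi_1(Y_0)$ with values in $[\g]$, and put $y_j=\xi(\mu_j)$. Lift the generators of $\mathsf F$ to $\pi_1(Z)$, and let $\eta$ be the cocycle of $\mathsf F$ that agrees with $\xi$ on these lifts. Each $\nu_j$ is the word $w_j$ in the lifts, times a product of conjugates of meridians and their inverses. Therefore
\begin{equation}\label{filling}
s_jp\,y_j+\eta(w_j)+(Ly)_j=0,
\end{equation}
where the entries of $L$ are fixed signed sums of operators $\Ad\rho(\gamma)$. Since $\rho$ is bounded, the operator norm of $L$ is at most a constant that depends on neither the index nor $p$. Choose $p$ larger than this constant plus one.

The map $\eta'(w)=-\eta(\tau w)^*$ is another cocycle of $\mathsf F$. From the form of the words $w_j$ we get $\eta'(w_j)=-s_j\eta(w_j)^*$. Pull $\xi$ and $\eta'$ back to $Z$, and take their cup product using the trace form. It vanishes on $[\partial Z]$, which is a boundary. The boundary tori act trivially on $[\g]$, and $\eta'(\mu_j)=0$. So this says
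\[
\sum_j\Tr\big(y_j\,\eta'(w_j)\big)=0\quad\text{in }[\C].
\]
Substituting \eqref{filling} gives $p\sum_j\|y_j\|^2=-\sum_js_j\Tr\big(y_j(Ly)_j^*\big)$ in $[\C]$. By the choice of $p$, all $y_j$ are negligible.

Thus $\xi$ vanishes on the normal closure of the meridians, and it is the pullback of $\eta$. By \eqref{filling}, $\eta(w)\pm\eta(\tau w)=0$ for each relator $w$. So $\eta$ is a cocycle of $\Gamma$, and it is a coboundary by Lemma~\ref{group}.
\end{proof}

\section{Surgery along an almost trivial knot}\label{surgery}

\begin{proposition}\label{twist}
Let $\rho\colon\pi_1(Y_0)\to\SL(n,\C)$ be a bounded rigid family, with $Y_0$ closed and oriented. Suppose $a_1,a_1',a_2,a_2'\in\pi_1(Y_0)$ have images $1+O_*(\eps)$, and let $\gamma=[a_1,a_1'][a_2,a_2']$. There are a closed oriented 3-manifold $Y$ and a constant $C_0$ such that, whenever $\eps\le2^{-C_0\Lambda}$, some $\rho'\colon\pi_1(Y)\to\SL(n,\C)$ satisfies
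\[
\widehat c(\rho')=\widehat c(\rho)\pm\tfrac12\Tr\big((\log\rho(\gamma))^2\big)+O_*(\eps^5).
\]
The sign does not depend on the index.
\end{proposition}

\begin{proof}
\emph{The manifold.} Represent the four elements by an embedded wedge of circles. Thicken it to a genus two surface $S$ whose boundary is a knot representing $\gamma$. Attach 1-handles to $S\times[0,1]$, away from $S\times\{1\}$, to get a handlebody $\mathcal H$ whose complement is a handlebody $\mathcal H'$. Then $S$ lies in the Heegaard surface $\Sigma$, of genus $k$ say. Choose generators $\alpha_i,\beta_i$ of $\pi_1(\Sigma)$ with $\prod[\alpha_i,\beta_i]=1$, such that the $\beta_i$ bound disks in $\mathcal H'$. Let $Z$ be the exterior of the knot $\partial S$.

Let $g_1,\dots,g_k$ be free generators of $\pi_1(\mathcal H)$. For small $\xi\in\g^k$, send $g_i$ to $\exp(\xi_i)\rho(g_i)$, and let $\ell(\xi)$ be the logarithm of the image of $\gamma$. Restrict this representation to $\pi_1(\Sigma)$, and conjugate it on $\pi_1(S)$ by $\exp(s\ell(\xi))$, where $0\le s\le1$. The result is again a representation of $\pi_1(\Sigma)$, since the conjugating matrix commutes with the image of $\gamma$. Let $\Phi(\xi,s)\in\g^k$ consist of the logarithms of the new images of the $\beta_i$.

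If $\Phi(\xi,s)=0$, then van Kampen's theorem gives a representation of $\pi_1(Z)$. It takes the longitude $\gamma$ to $\exp(\ell(\xi))$ and a suitably oriented meridian $\mu$ to $\exp(s\ell(\xi))$. Let $Y$ be the filling of $Z$ along $\mu\gamma^{-1}$. A zero of $\Phi$ with $s=1$ gives a representation of $\pi_1(Y)$.

\emph{The linear problem.} Consider the complex
\[
\g\xrightarrow{d^0}\g^k\xrightarrow{d^1}\g^k\xrightarrow{d^2}\g.
\]
Here $d^0$ is the coboundary map, $d^1=\partial_\xi\Phi(0,0)$, and $d^2(w)=\sum(\Ad\rho(\alpha_i)-1)w_i$. The identity $d^2d^1=0$ is the derivative of the surface relation. The first two maps compute $H^0$ and $H^1$ of $\pi_1(Y_0)$. By rigidity and Lemma~\ref{exact}, $d^0$ is injective, and $\xi\lesssim d^1\xi$ for $\xi$ in $U=(\operatorname{im}d^0)^\perp$.

The transpose of $d^2$ for the trace form is the coboundary map for the generators $\alpha_i^{-1}$ of $\pi_1(Y_0)$. So the vanishing of $H^0$ also shows that $d^2$ is surjective, with $w\lesssim d^2w$ for $w\perp\ker d^2$. Both $U$ and $\ker d^2$ have dimension $(k-1)\dim\g$. Hence $d^1\colon U\to\ker d^2$ is an isomorphism with moderate inverse.

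\emph{The non-linear problem.} The derivatives of $\Phi$ of order at most two are moderate on a ball whose radius has moderate inverse. For $\xi=O_*(\eps)$, the images of $a_i$ and $a_i'$ are still $1+O_*(\eps)$. As $\gamma$ is a product of their commutators,
\begin{equation}\label{small}
\ell(\xi)=O_*(\eps^2),\qquad\partial_\xi\ell(\xi)=O_*(\eps).
\end{equation}
It follows that $\Phi(0,s)=O_*(\eps^2)$ and $\partial_\xi\Phi(0,s)=d^1+O_*(\eps)$.

Let $\Pi$ be the orthogonal projection onto $\ker d^2$. If $C_0$ is large enough, the contraction principle gives a smooth path $\xi(s)\in U$ with
\[
\xi(0)=0,\qquad\xi(s)=O_*(\eps^2),\qquad\Pi\Phi(\xi(s),s)=0.
\]
Put $w=\Phi(\xi(s),s)$, so that $w=O_*(\eps^2)$. The images of the $\alpha_i$ have moved by $O_*(\eps^2)$, so the surface relation gives $d^2w\lesssim\eps^2w$. But $w\perp\ker d^2$, so $w\lesssim d^2w\lesssim\eps^2w$. For $C_0$ large this forces $w=0$. We obtain a path of representations of $\pi_1(Z)$ from $\rho$ to a representation $\rho'$ of $\pi_1(Y)$. By \eqref{small}, $\ell_s=\ell(\xi(s))$ satisfies
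\begin{equation}\label{ell}
\ell_s=\log\rho(\gamma)+O_*(\eps^3).
\end{equation}

\emph{The invariant.} Let $x,y\in\R/\Z$ be the meridian and longitude coordinates on $\partial Z$. Choose a smooth path of flat connections $A_s$ on the trivial bundle over $Z$, with the above holonomies, such that $A_s=-\ell_s(s\,dx+dy)$ near $\partial Z$. This is possible because $\SL(n,\C)$ is 2-connected, so gauge transformations on the boundary extend over $Z$. The forms $dy$ and $dx+dy$ extend as closed forms over the filling tori of $Y_0$ and $Y$ respectively. So $A_0$ and $A_1$ extend as flat connections whose Chern--Simons forms vanish on these tori.

For a path of flat connections, Stokes' theorem shows that the derivative of the integral \eqref{cs} over $Z$ is $\pm\frac12\int_{\partial Z}\Tr(A_s\wedge\dot A_s)$. Here
\[
\Tr(A_s\wedge\dot A_s)=\Tr\big(s\ell_s\dot\ell_s-\ell_s(\ell_s+s\dot\ell_s)\big)\,dx\wedge dy=-\Tr(\ell_s^2)\,dx\wedge dy.
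\]
Thus $\widehat c(\rho')-\widehat c(\rho)=\pm\frac12\int_0^1\Tr(\ell_s^2)\,ds$. The result follows from \eqref{small} and \eqref{ell}.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{One block of digits}

\begin{proposition}\label{block}
For each $r\ge1$ there are a closed oriented 3-manifold $Y$ and a constant $C$ with the following property. Let $b$ be a large multiple of three, let $P=(b/3)^{2r}$, and let $e$ be an integer with $Cb^{2r+3}\le e<2^b$. Then every $z\in\C$ with $|z|\le2^{-4e}$ lies within $2^{-4e-P+3}$ of $V_{6(b+1)^r}(Y)$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{twist} to the family of Proposition~\ref{rigidify}, choosing $a_1,a_1',a_2,a_2'$ with images
\[
e_{13}(\eps X),\qquad e_{32}(\eps),\qquad e_{23}(\eps\zeta W),\qquad e_{31}(\eps).
\]
Then $\rho(\gamma)=e_{12}(\eps^2X)\,e_{21}(\eps^2\zeta W)$, so $\log\rho(\gamma)=\eps^2(XE_{12}+\zeta WE_{21})+O_*(\eps^4)$. Hence
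\[
\widehat c(\rho')=\pm\zeta\eps^4\big(\Tr(XW)+O_*(\eps)\big).
\]
For $C$ large, the term $O_*(\eps)$ is at most $2^{-P}$. Every number in $[-1,1]$ lies within $2^{-P}$ of a sum $\sum\sigma_p2^{-p}$. By \eqref{trace}, suitable choices of $\sigma$ and $\zeta$ therefore approximate either one of $\Real z$ and $i\operatorname{Im}z$ within $3\cdot2^{-4e-P}$, in rank $3(b+1)^r$. Take the direct sum of the two representations.
\end{proof}

\subsection{Adding the blocks}

\begin{proposition}\label{fine}
Suppose $\|M\|>0$, and let $\delta,T>0$. For all sufficiently large $n$, every $z\in\mathcal C$ with $|\Real z|\le T$ lies within $\exp(-n^{2-\delta})$ of $V_n(M)$.
\end{proposition}
\begin{proof}
Choose $r$ with $3/(r+3)<\delta$, and let $Y$ and $C$ be as in Proposition~\ref{block}. We first approximate $z$ by complex volumes of $Y$.

For large $e$, let $b(e)$ be the largest multiple of three with $Cb^{2r+3}\le e$. Then $e<2^{b(e)}$, so Proposition~\ref{block} applies. Fix a large $e_0$, and lift $z$ to a complex number of modulus at most $T+2\pi^2$. As long as $|z|>2^{-4e_0}$, subtract from $z$ a complex volume approximating $2^{-4e_0}z/|z|$. Each subtraction decreases $|z|$ by at least $2^{-4e_0-1}$. So a direct sum of bounded rank reduces us to $|z|\le2^{-4e_0}$.

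Suppose now that the remaining error is at most $2^{-4e}$. By Proposition~\ref{block}, one more summand, of rank $O(e^{r/(2r+3)})$, increases $e$ by $\lfloor(P-3)/4\rfloor$. This is at least a fixed multiple of $e^{2r/(2r+3)}$. Doubling $e$ therefore takes $O(e^{3/(2r+3)})$ summands, of total rank $O(e^{(r+3)/(2r+3)})$. These ranks form a geometric series. Consequently, in rank $k$ the error is at most
\[
\exp\big(-ck^{(2r+3)/(r+3)}\big)=\exp\big(-ck^{2-3/(r+3)}\big),
\]
where $c>0$ is independent of $k$ and $z$.

By Theorem~\ref{sun}(i), a cover $M'\to M$, of degree $d$ say, has a degree one map to $Y$. Let $k$ be the largest even integer with $dk\le n$. By Lemma~\ref{induce}, $V_n(M)$ contains a translate of $V_k(Y)$ by an imaginary number. The region $|\Real z|\le T$ is invariant under such translations, and the result follows.
\end{proof}

\begin{lemma}\label{coarse}
Let $Y$ be closed and hyperbolic. Every $v\in\R$ lies within $\Vol(Y)$ of the volume of a representation of $\pi_1(Y)$ of rank $O(1+|v|^{1/3})$.
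\end{lemma}
\begin{proof}
We may assume $v\ge\Vol(Y)$. Subtract the largest of the volumes $\binom{k+1}{3}\Vol(Y)$ that does not exceed $v$. This uses rank $k=O(v^{1/3})$ and leaves a remainder $O(v^{2/3})$. Repeat until the remainder is less than $\Vol(Y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $k\ge1$ be maximal with $\binom{k+1}{3}\Vol(M)\le|\Real z|$. The hypothesis on $z$ gives $n-k\ge n^{1-\delta}/4$ for large $n$. Subtract from $z$ the complex volume of the geometric representation of rank $k$, or of its conjugate. The remainder has real part $O(n^2)$. By Lemma~\ref{coarse}, a summand of rank $O(n^{2/3})$ reduces its absolute value to at most $\Vol(M)$.

Since $\delta<1/3$, a rank of at least $n^{1-\delta}/5$ is still unused. By Proposition~\ref{fine}, a last summand leaves an error of at most
\[
\exp\big(-(n^{1-\delta}/5)^{2-\delta}\big)\le\exp(-n^{2-3\delta}).
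\]
By \eqref{gtz}, the resulting complex volume comes from a point of $P_n(K)$.\qed

\subsection{Proof of Theorem~\ref{general}}
Fix a closed hyperbolic manifold $Y$, and a finite cover of $M$ with a degree one map to $Y$. By Lemmas~\ref{coarse} and~\ref{induce}, there is $\kappa>0$ such that, for large $n$, every $v$ with $|v|\le\kappa n^3$ lies within $\Vol(Y)$ of the volume of a representation of $\pi_1(M)$ of rank at most $n/2$. Apply Proposition~\ref{fine}, with $\delta/2$ in place of $\delta$, in the remaining rank.\qed

\subsection{Proof of Corollary~\ref{cusped}}
Let $Y$ be closed and hyperbolic, and remove from it an open solid torus contained in a ball. By Theorem~\ref{sun}(ii), a finite cover $M'$ of the given manifold has a proper map of degree $d\ne0$ to the result. A representation $\rho$ of $\pi_1(Y)$ pulls back to a representation of $\pi_1(M')$ that is trivial on the boundary, and hence boundary-unipotent. Take the classifying map of $\rho$ to be constant on the ball. The relative fundamental class of the pullback is then the image of $d$ times the fundamental class of $\rho$. By \cite[Section~8]{GTZ}, its complex volume is $d\Vol_\C(\rho)$. Now apply Theorem~\ref{general} to $Y$, with $\delta/2$ in place of $\delta$.\qed

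\end{document}
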